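\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\K{\mathbb{IA}}
\def\IA{\mathcal{IA}}
\def\F{\mathcal F}
\newcommand{\head}[1]{\par\vspace{0.3cm}{\bf #1}\par\nopagebreak}
\newcommand{\pf}{\par{\bf Proof:}\par\nopagebreak}
\newcommand{\qed}{\hfill$\blacksquare$\par}

\begin{document}

\begin{center}
{\bf\Large A Short Proof that Periods are\\[0.1cm] Integrated Algebraic Numbers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{11cm}\footnotesize
{\bf Abstract.} Kaiser closed the algebraic power series over the rationals under antiderivatives and three other elementary operations. He proved that the coefficients of the resulting series form a countable real closed field which contains all periods. We give a short, self-contained proof. Real closedness follows from the residue theorem. For periods we cut the domain of integration into finitely many images of a cube, on which the integrand becomes analytic up to the boundary. We need no Weierstra\ss{} preparation, no model theory of analytic functions, no parameterized integrals and no appeal to Hironaka's theorem.
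\end{minipage}
\end{center}

\section*{Introduction and Main Results}

A (real) {\bf period} is a number $\int_{\R^n}f(x)\,dx$, where $f$ is Lebesgue integrable and semialgebraic over $\Q$; see Kontsevich and Zagier [13] and Huber and M\"uller-Stach [9]. Kaiser [11] showed that every period can be reached from algebraic power series by integrating term by term, together with a few other operations on series. What prevents one from simply expanding $f$ and integrating is that $f$ has singularities. In simple cases a substitution removes them.

\head{Examples}
\begin{itemize}
\item[(1)] A {\bf branch point} is removed by a power. With $x=1-t^2$,
$$\frac\pi4=\int_0^1\sqrt{1-x^2}\,dx=\int_0^1 2t^2\sqrt{2-t^2}\,dt.$$
\item[(2)] A {\bf pole} at a corner is removed by monomial maps. Cutting the square along its diagonal and putting $(x,y)=(s,st)$ or $(st,s)$,
$$\zeta(2)=\int_{[0,1]^2}\frac{dx\,dy}{x+y-xy}=\int_{[0,1]^2}\frac{2\,ds\,dt}{1+t-st}.$$
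\end{itemize}

We show that these two substitutions, together with straightening the region between two graphs, suffice for all periods. This yields a short proof of Kaiser's theorem, whose statement we now recall.

\head{Main Definition}
The ring $\IA$ of {\bf integrated algebraic power series} is the smallest ring of real convergent power series, each in finitely many of the variables $X_1,X_2,\ldots$, that contains all series algebraic over $\Q[X_1,X_2,\ldots]$ and contains with $f=f(X_1,\ldots,X_n)$ also
\begin{itemize}
\item[(a)] $1/f$, provided that $f(0)\neq0$;
\item[(b)] $f(h_1,\ldots,h_n)$, for polynomials $h_i$ over $\Q$ with $h_i(0)=0$;
\item[(c)] $f(X+a)$, for $a\in\Q^n$ in the (open) domain of convergence of $f$;
\item[(d)] the termwise antiderivatives $\int f\,dX_i$, vanishing on $X_i=0$.
\end{itemize}
This ring is the union of the rings $\IA_n$ of [11, Definition 2.1]. The coefficients of its elements are the {\bf integrated algebraic numbers}. The main result of [11] has two parts.

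\head{Theorem A}
{\it The set of integrated algebraic numbers is a countable real closed field.}

\head{Theorem B}
{\it This field contains every period.}

\vspace{0.3cm}
We obtain Theorem B in a sharper form.

\head{Theorem B$'$}
{\it Let $f:\R^n\to\R$ be integrable and semialgebraic over $\Q$. There is a power series $h$ in $n$ variables, algebraic over $\Q[X_1,\ldots,X_n]$ and convergent on $]-2,2[^n$, such that}
$$\int_{\R^n}f(x)\,dx=H(1,\ldots,1),\qquad H:=\int\cdots\int h\,dX_1\cdots dX_n.$$

We compare our argument with earlier ones. In [11], Theorem A rests on complexification and Weierstra\ss{} division in $\IA$. For Theorem B, Kaiser builds an o-minimal structure on the coefficient field and proves quantifier elimination and a universal axiomatization. He then transfers to this structure the preparation theorem of Lion and Rolin [14] and the integration theorem of Comte, Lion and Rolin [7]. All of this serves to integrate one variable at a time. We remove the singularities before integrating at all. So we never leave the semialgebraic category, and none of these steps is needed.

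Apart from the control on the number of variables, Theorem B$'$ is a real form of Ayoub's description of periods as integrals over cubes (see [1]). That description offers a second route to Theorem B. It comes from the theory of motives, however, and its link with semialgebraic integrals [9] uses Hironaka's resolution of singularities. So do the reductions of period integrals by Belkale and Brosnan [3] and Viu-Sos [17].

Our tool is a rectilinearization theorem (Theorem 2.7), which we prove in full. Theorems of this kind are known; for instance, Cluckers and Miller [5] derive a subanalytic one from [14]. The induction we use is Jung's method [10], in the real form developed by Parusi\'nski [15] and by Collins, Greenleaf and Pramanik [6]. These are the closest predecessors of Section 2. Our contribution is the direct route to Theorems A and B, and a short arrangement of the induction that is global and stays over $\Q$. Its main point is that, between the real parts of its roots, the square of a polynomial becomes a sum of {\it positive} terms. There is then no cancellation to control, and one monomial subdivision completes the step.

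The paper [11] also studies families of periods and a larger ring defined by means of the exponential function (Theorem C there). We do not treat these extensions.

Section 1 contains the facts about $\IA$ and the proof of Theorem A. Section 2, which is independent of it, contains the rectilinearization theorem. Theorems B$'$ and B follow in Section 3.

\section*{Notations}

We write $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$, $I=[0,1]$ and $J=\,]0,1[$. For $\alpha\in\Z^n$ let $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$. The Taylor series of an analytic function $g$ at $a$ is $g_a=g(a+X)$. From now on {\bf semialgebraic} means semialgebraic over $\Q$.

Beyond basic analysis and covering spaces we use four textbook facts.
\begin{itemize}
\item[(F1)] Sets and functions defined from semialgebraic ones by first order formulas are semialgebraic (Tarski--Seidenberg, see [4]).
\item[(F2)] For a semialgebraic $f:J^n\to\R$ there are nonzero polynomials $Q\in\Q[X,T]$ and $E\in\Q[X]$ such that $Q(x,f(x))=0$ on $J^n$ and $f$ is continuous wherever $E\neq0$. (By cell decomposition [4, Chapter 2], the graph and the set of discontinuities have empty interior. So each lies in the zero set of the product of the nonzero polynomials describing it.)
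\item[(F3)] An $n$-dimensional rational polyhedral cone in $\R_{\geq0}^n$ is a finite union of cones with disjoint interiors, each spanned by $n$ linearly independent vectors from $\N_0^n$ [2, Chapter 3].
\item[(F4)] Let $W\subset\C^n$ be open. A holomorphic function on $W\setminus\{z_1\cdots z_n=0\}$ that is bounded near each point of $W$ extends holomorphically to $W$ (Riemann, see [8, Chapter I]).
\end{itemize}

\section{The Field of Integrated Algebraic Numbers}

\subsection{Coefficients and Integrals}

Let $\K:=\IA\cap\R$ be the set of constant series in $\IA$. By (c), followed by (b) with all $h_i=0$, a series in $\IA$ takes values in $\K$ at the rational points of its domain of convergence.

\head{1.1 Proposition}
{\it $\K$ is a countable field, and it is the set of integrated algebraic numbers.}
\pf
The ring $\K$ is a field by (a). There are countably many algebraic series, and each element of $\IA$ arises from them by finitely many operations from a countable list. So $\IA$ is countable.

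Consider the elements of $\IA$ whose first partial derivatives all lie in $\IA$. They include the algebraic series, as one sees by differentiating a minimal equation. By the rules of differentiation they form a ring closed under (a), (b) and (c). This ring is also closed under (d), because $\partial_j\int f\,dX_i$ equals $f$ for $j=i$ and $\int\partial_jf\,dX_i$ otherwise. Hence it is all of $\IA$. It follows that every coefficient $\partial^\alpha f(0)/\alpha!$ of a series $f\in\IA$ lies in $\K$. Conversely, a constant is its own coefficient.\qed

\head{1.2 Lemma {\rm (Integration)}}
{\it Let $g$ be real analytic near $I^n$, with $g_a\in\IA$ for all $a\in I^n\cap\Q^n$. Then there is $h\in\IA$, convergent on $]-2,2[^n$, whose antiderivative $H=\int\cdots\int h\,dX_1\cdots dX_n$ satisfies
$$\int_{I^n}g(x)\,dx=H(1,\ldots,1)\in\K.$$
If all these $g_a$ are algebraic over $\Q[X]$, then so is $h$.}
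\pf
By compactness there is $N\in\N$ such that $g$ extends holomorphically to the polydisc of radius $2/N$ around each point of $I^n$. Put
$$h:=N^{-n}\sum_a g_a(X/N),\qquad a\in\{0,1/N,\ldots,(N-1)/N\}^n.$$
Cutting $I^n$ into cubes of side $1/N$ gives $\int_{I^n}g=\int_{I^n}h=H(1,\ldots,1)$. We have $h,H\in\IA$ by (b) and (d), so this value lies in $\K$. The last assertion is clear from the formula for $h$.\qed

\subsection{Real Closedness}

Together with Proposition 1.1 the next result proves Theorem A.

\head{1.3 Theorem}
{\it The field $\K$ is real closed.}
\pf
It suffices to show that every real root $a$ of a nonzero $p\in\K[T]$ lies in $\K$. Let $m$ be its multiplicity. Take a closed square $S\subset\C$ with vertices in $\Q+i\Q$ that has $a$ in its interior and contains no other root of $p$. The residue theorem gives
$$2\pi m=\mathrm{Im}\int_{\partial S}\frac{p'(z)}{p(z)}\,dz,\qquad
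2\pi ma=\mathrm{Im}\int_{\partial S}\frac{zp'(z)}{p(z)}\,dz.$$
Parameterize a side of $S$ affinely by $z(t)$, $t\in I$. Its contribution to either expression has the form $\int_0^1A(t)/B(t)\,dt$ with $A,B\in\K[t]$, where $B(t)=|p(z(t))|^2$ has no zero on $I$. For $s\in I\cap\Q$ the series $A(s+X)/B(s+X)$ lies in $\IA$ by (a). By Lemma 1.2 both $2\pi m$ and $2\pi ma$ lie in $\K$, and so does their quotient $a$.\qed

\head{1.4 Comment}
The argument for derivatives in Proposition 1.1 is that of [11, Proposition 2.5]. Integration around a square is used in [11, Theorem 1.24] to obtain Weierstra\ss{} division. Applied directly to a polynomial, it involves only rational functions of one variable.

\section{Rectilinearization of Semialgebraic Functions}

\subsection{Normal Functions and Tilings}

\head{2.1 Definition {\rm (Normal Function)}}
Let $\F_n$ be the ring of semialgebraic functions $J^n\to\R$ that extend analytically to a neighbourhood of $I^n$. A {\bf unit} is an element of $\F_n$ whose extension has no zero on $I^n$. A function on $J^n$ is {\bf normal} if it equals $x^\alpha u$ with $\alpha\in\Z^n$ and a unit $u$.

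\vspace{0.2cm}
Negative exponents are allowed, so products and quotients of normal functions are normal. A normal function is positive throughout $J^n$ or negative throughout $J^n$. By (F1), $\F_n$ is closed under partial derivatives.

\head{2.2 Lemma}
{\it Let $f,g\in\F_n$.
\begin{itemize}
\item[(1)] If $fg$ is normal, then $f$ and $g$ are normal.
\item[(2)] If $\alpha\in\Z^n$ and $x^\alpha f$ is integrable on $J^n$, then $x^\alpha f\in\F_n$.
\end{itemize}}
\pf
We may assume $f,g\neq0$. If $f$ vanishes on the face $I^n\cap\{x_i=0\}$, then $f/x_i\in\F_n$. Such a division lowers the order of the nonzero series $f_0$, so it can be repeated only finitely often. In both parts we may therefore assume that neither $f$ nor $g$ vanishes identically on any of these $n$ faces. By the identity theorem, the $i$-th face has a relative interior point $p_i$ where $f$ and $g$ are both nonzero.

(1): Write $fg=x^\beta u$ with a unit $u$. Letting $x\to p_i$ shows $\beta_i=0$. Hence $fg=u$, and $f$ and $g$ are units.

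(2): Near $p_i$ the function $|x^\alpha f|$ is at least a positive multiple of $x_i^{\alpha_i}$. Integrability forces the integer $\alpha_i$ to be nonnegative.\qed

\head{2.3 Definition {\rm (Tiling)}}
A {\bf chart} is a diffeomorphism of $J^n$ onto an open subset of $J^n$ whose components lie in $\F_n$. It is {\bf monomial} if each component has the form $x^\alpha$. A {\bf tiling} of $J^n$ is a finite set of charts whose images are disjoint and cover $J^n$ up to a null set.

\head{2.4 Remark}
A chart extends analytically to a neighbourhood of $I^n$ and maps $I^n$ into $I^n$. Hence composition with a chart preserves $\F_n$ and its units, and composition with a monomial chart preserves normality. Tilings can be {\bf refined}: if $\Phi$ is a tiling and a tiling $\Psi_\varphi$ is given for each $\varphi\in\Phi$, then the maps $\varphi\circ\psi$ with $\psi\in\Psi_\varphi$ form a tiling.

\subsection{Sums and Roots}

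The first lemma generalizes Example (2). It is the usual subdivision by a Newton polyhedron, as used for Feynman integrals by Kaneko and Ueda [12].

\head{2.5 Lemma {\rm (Sums)}}
{\it Let $s$ be a nonempty finite sum of positive normal functions on $J^n$. Then there is a tiling such that $s\circ\mu$ is normal for each of its charts $\mu$.}
\pf
Write $s=\sum_kx^{\alpha_k}u_k$ with distinct $\alpha_k\in\Z^n$ and positive units $u_k$. The coordinates $w_i=-\log x_i$ identify $J^n$ with $\R_{>0}^n$. The cones
$$C_k:=\{w\in\R_{\geq0}^n\mid \alpha_k\cdot w\leq\alpha_l\cdot w\mbox{ for all }l\}$$
cover $\R_{\geq0}^n$, and any two of them meet inside a hyperplane. Subdivide those of dimension $n$ by (F3). To a piece of $C_k$ spanned by $v_1,\ldots,v_n\in\N_0^n$ attach the monomial chart $x=\mu(t)$ given by $w=\sum_j(-\log t_j)v_j$. Its image corresponds to the interior of the piece, so these charts form a tiling.

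We have $\mu(t)^{\alpha_l}=t^{\beta_l}$ with $\beta_l=(\alpha_l\cdot v_1,\ldots,\alpha_l\cdot v_n)$. Since all $v_j$ lie in $C_k$, we get $\beta_l-\beta_k\in\N_0^n$. Therefore the bracket in
$$s\circ\mu=t^{\beta_k}\Big(u_k\circ\mu+\sum_{l\neq k}t^{\beta_l-\beta_k}\,(u_l\circ\mu)\Big)$$
lies in $\F_n$ and is positive on $I^n$.\qed

\vspace{0.2cm}
The second lemma generalizes Example (1). It is a version of the Abhyankar--Jung theorem on the closed cube, with the classical proof by coverings (compare [16, Proposition 2.1]). The discriminant of a linear polynomial is taken to be $1$.

\head{2.6 Lemma {\rm (Roots)}}
{\it Let $Q=c_dT^d+\ldots+c_0\in\F_n[T]$ with $d\geq1$, and suppose that $c_0$, $c_d$ and the discriminant $\Delta$ of $Q$ are normal. Let $f:J^n\to\R$ be continuous and semialgebraic with $Q(x,f(x))=0$. If $q\in\N$ is a multiple of $d!$ and $\rho(t):=(t_1^q,\ldots,t_n^q)$, then $f\circ\rho$ is normal.}
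\pf
Choose an open rectangle $U\subset\C$ around $I$ so small that the $c_k$ extend holomorphically to $U^n$ and $c_0c_d\Delta$ has no zero on $(U\setminus\{0\})^n$. Over the latter set the zeros of $Q$ form a covering with $d$ sheets. Choose an open rectangle $V$ around $I$ with $z^q\in U$ for all $z\in V$. The map
$$\rho:(V\setminus\{0\})^n\to(U\setminus\{0\})^n$$
induces multiplication by $q$ on the fundamental groups $\Z^n$. The $q$-th power of any permutation of $d$ sheets is the identity, so the covering pulls back to a trivial one. Thus $Q(\rho(z),T)$ has $d$ holomorphic roots on $(V\setminus\{0\})^n$, which are everywhere distinct and nonzero. As $f\circ\rho$ is continuous and $J^n$ is connected, $f\circ\rho$ is the restriction of one such root $r$.

The functions $g_1:=(c_d\circ\rho)\,r$ and $g_2:=(c_0\circ\rho)/r$ satisfy monic equations with coefficients holomorphic on $V^n$. To see this, multiply $Q(\rho,r)=0$ by $(c_d\circ\rho)^{d-1}$ and by $(c_0\circ\rho)^{d-1}r^{-d}$, respectively. So $g_1$ and $g_2$ are bounded near each point of $V^n$ and extend to $V^n$ by (F4). On $J^n$ they are real and semialgebraic, hence they lie in $\F_n$. Their product $(c_0c_d)\circ\rho$ is normal. By Lemma 2.2(1) $g_1$ is normal, and so is $f\circ\rho=g_1/(c_d\circ\rho)$.\qed

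\subsection{The Induction}

\head{2.7 Theorem {\rm (Rectilinearization)}}
{\it Given finitely many semialgebraic functions $f_k:J^n\to\R$, there is a tiling such that, for each of its charts $\varphi$, every $f_k\circ\varphi$ is normal or identically zero.}
\pf
We use induction on $n$. For $n=0$ the functions are constants and the identity map serves as the tiling. Let $n\geq1$.

\head{Step 1: One Polynomial}
We first prove the theorem for a single nonzero $P\in\Q[X_1,\ldots,X_{n-1},Y]$. Let $c$ be its leading coefficient in $Y$. For $x\in J^{n-1}$ with $c(x)\neq0$ write
$$P(x,Y)=c(x)\prod_{j=1}^d\big(Y-a_j(x)-ib_j(x)\big),$$
with the real pairs $(a_j(x),b_j(x))$ in lexicographic order. Put $a_j=b_j=0$ where $c=0$. These functions are semialgebraic by (F1). Apply the induction hypothesis to $c$, to the $b_j$, and to all differences of members of the list $0,1,a_1,\ldots,a_d$.

Fix a chart $\psi$ of the resulting tiling of $J^{n-1}$, and write again $c,a_j,b_j$ for the compositions with $\psi$. Then $c$ is normal, since a nonzero polynomial does not vanish on the open image of $\psi$. Each difference is zero or has constant sign, so the distinct functions in the list are strictly ordered on $J^{n-1}$. Let $g<h$ be two consecutive ones with $0\leq g<h\leq1$. They are bounded, and each is zero or normal, so they lie in $\F_{n-1}$ by Lemma 2.2(2). For $\lambda(t)=t/2$ and for $\lambda(t)=1-t/2$ define
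$$y(x,t):=g(x)+\lambda(t)\big(h(x)-g(x)\big),\qquad\varphi(x,t):=\big(\psi(x),y(x,t)\big).$$
These two maps are charts onto the lower and the upper half of the band between $g$ and $h$. As $\psi$, $(g,h)$ and $\lambda$ vary, they form a tiling of $J^n$.

Fix such a chart $\varphi$. For either choice of $\lambda$, both $\lambda$ and $1-\lambda$ are normal. Hence $y-g=\lambda\cdot(h-g)$ and $h-y=(1-\lambda)(h-g)$ are positive normal functions of $(x,t)$. For each $j$ we have $a_j\leq g$ or $a_j\geq h$, and accordingly
$$|y-a_j|=(y-g)+(g-a_j)\quad\mbox{or}\quad|y-a_j|=(h-y)+(a_j-h).$$
In both cases the first summand is positive and normal, and so is the second unless it is zero. Multiplying out, we see that
$$(P\circ\varphi)^2=c^2\prod_{j=1}^d\big(|y-a_j|^2+b_j^2\big)$$
is a nonempty sum of positive normal functions. Refine the tiling by Lemma 2.5. For each new chart $\varphi\circ\mu$ the square of $P\circ\varphi\circ\mu\in\F_n$ is normal. So $P\circ\varphi\circ\mu$ is normal by Lemma 2.2(1).

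\head{Step 2: Semialgebraic Functions}
For each $f_k$ take polynomials $Q_k$ and $E_k$ as in (F2). Multiply $Q_k$ by $T-1$, then discard repeated irreducible factors and any factor $T$. Now $Q_k$ has positive degree $d_k$ in $T$, and its constant coefficient, leading coefficient and discriminant are nonzero elements of $\Q[X]$. At every $x\in J^n$ we still have $f_k(x)=0$ or $Q_k(x,f_k(x))=0$.

Let $P$ be the product, over all $k$, of these three polynomials and $E_k$. Take a tiling for $P$ from Step 1, and let $\varphi$ be one of its charts. By Lemma 2.2(1) every factor of $P$ becomes normal when composed with $\varphi$. In particular $E_k\circ\varphi$ has no zero on $J^n$, so $f_k\circ\varphi$ is continuous. The relatively closed sets
$$\{f_k\circ\varphi=0\}\quad\mbox{and}\quad\{Q_k(\varphi,f_k\circ\varphi)=0\}$$
cover $J^n$. They are disjoint because $Q_k(\varphi,0)$ has no zero, so one of them is all of $J^n$. Thus either $f_k\circ\varphi=0$, or Lemma 2.6 applies to $f_k\circ\varphi$ and $Q_k(\varphi,T)$.

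Define $\rho$ as in that lemma, with $q$ a common multiple of the $d_k!$. It is a chart onto $J^n$, and the charts $\varphi\circ\rho$ form the required tiling.\qed

\section{Periods}

It remains to see that absolute convergence rules out the poles which normal functions may have. Belkale and Brosnan [3] argue in the same way after resolving singularities.

\head{3.1 Proposition}
{\it Let $f:\R^n\to\R$ be semialgebraic and integrable. Then there is $g\in\F_n$ with $\int_{\R^n}f(x)\,dx=\int_{I^n}g(t)\,dt$.}
\pf
The $4^n$ substitutions $x_i=\pm t_i^{\pm1}$ map $J^n$ onto disjoint sets that cover $\R^n$ up to a null set. Adding the transformed integrands, we may replace $f$ by an integrable semialgebraic function on $J^n$. Take a tiling $\Phi$ for this function from Theorem 2.7. By the change of variables formula the functions
$$g_\varphi:=(f\circ\varphi)\,|\det D\varphi|,\qquad\varphi\in\Phi,$$
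are integrable on $J^n$, and their sum $g$ has the same integral as $f$. The determinant lies in $\F_n$ and has constant sign on $J^n$, while $f\circ\varphi$ is zero or normal. So $g_\varphi$ is $t^\alpha$ times an element of $\F_n$, for some $\alpha\in\Z^n$. Lemma 2.2(2) gives $g_\varphi\in\F_n$, and hence $g\in\F_n$.\qed

\head{3.2 Corollary}
{\it Theorems B$'$ and B hold.}
\pf
Let $g$ be as in Proposition 3.1. By (F2) there is a nonzero $Q\in\Q[X,T]$ with $Q(x,g(x))=0$ on $J^n$. By the identity theorem this equation persists near $I^n$. For $a\in I^n\cap\Q^n$ we get $Q(a+X,g_a)=0$, so $g_a$ is algebraic over $\Q[X]$. Lemma 1.2 now provides the series $h$ of Theorem B$'$ and shows that $\int_{\R^n}f(x)\,dx\in\K$.\qed

\vspace{1cm}
{\bf References}

{\footnotesize
\begin{itemize}
\item[(1)] J. Ayoub: Periods and the conjectures of Grothendieck and Kontsevich--Zagier. {\it Eur. Math. Soc. Newsl.} {\bf 91} (2014), 12--18.

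\item[(2)] M. Beck, S. Robins: Computing the Continuous Discretely. Springer, 2007.

\item[(3)] P. Belkale, P. Brosnan: Periods and Igusa local zeta functions. {\it Int. Math. Res. Not.} (2003), no. 49, 2655--2670.

\item[(4)] J. Bochnak, M. Coste, M.-F. Roy: Real Algebraic Geometry. Springer, 1998.

\item[(5)] R. Cluckers, D. J. Miller: Lebesgue classes and preparation of real constructible functions. arXiv:1209.3439.

\item[(6)] T. Collins, A. Greenleaf, M. Pramanik: A multi-dimensional resolution of singularities with applications to analysis. arXiv:1007.0519.

\item[(7)] G. Comte, J.-M. Lion, J.-P. Rolin: Nature log-analytique du volume des sous-analytiques. {\it Illinois J. Math.} {\bf 44} (2000), 884--888.

\item[(8)] R. Gunning, H. Rossi: Analytic Functions of Several Complex Variables. AMS Chelsea Publishing, 2009.

\item[(9)] A. Huber, S. M\"uller-Stach: Periods and Nori Motives. Springer, 2017.

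\item[(10)] H. W. E. Jung: Darstellung der Funktionen eines algebraischen K\"orpers zweier unabh\"angigen Ver\"anderlichen $x,y$ in der Umgebung einer Stelle $x=a$, $y=b$. {\it J. Reine Angew. Math.} {\bf 133} (1908), 289--314.

\item[(11)] T. Kaiser: Periods, power series, and integrated algebraic numbers. arXiv:2211.01269.

\item[(12)] T. Kaneko, T. Ueda: A geometric method of sector decomposition. arXiv:0908.2897.

\item[(13)] M. Kontsevich, D. Zagier: Periods. In: Mathematics Unlimited -- 2001 and Beyond, 771--808. Springer, 2001.

\item[(14)] J.-M. Lion, J.-P. Rolin: Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles. {\it Ann. Inst. Fourier} {\bf 47} (1997), 859--884.

\item[(15)] A. Parusi\'nski: On the preparation theorem for subanalytic functions. In: New Developments in Singularity Theory (Cambridge, 2000), 193--215. Kluwer, 2001.

\item[(16)] A. Parusi\'nski, G. Rond: The Abhyankar--Jung theorem. arXiv:1103.2559.

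\item[(17)] J. Viu-Sos: A semi-canonical reduction for periods of Kontsevich--Zagier. arXiv:1509.01097.
\end{itemize}}

\end{document}
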